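\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\renewcommand{\theenumi}{\roman{enumi}}

\title[The Lower Tail of the Partition Function]{The Lower Tail of the Partition Function of a Directed Polymer in an Arbitrary IID Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $Z(T)$ be the partition function of a directed polymer in an IID field in dimension $d\ge1$, and let $\lambda$ be its free energy. The order of magnitude of $-\ln Q(Z(T)\le e^{\lambda T-a})$ is known when $a$ is proportional to $T$ and the negative tail of the field is regular. We identify this rate, including its constant, with an explicit minimum over real sequences. Under an exponential moment, and with no regularity, we prove two-sided bounds for all $T$ and $a$. They give error terms and remain sharp in a polynomial range of moderate deviations. Assuming only that the mean and the free energy are finite, we find the order of the rate for every field, and we prove the formula uniformly in $a\ge\epsilon T$ unless that order is $T^{1+d}$. This exception cannot be removed. For example, for the standard Gaussian field and $a=\epsilon T$, the rate is asymptotic to $\epsilon^2T^2/(2\ln T)$ if $d=1$ and to $3\epsilon^2T^2/\pi^2$ if $d=2$.
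\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

Fix $d\ge1$ and a family $V=\{V(t,x)\}$ of IID real random variables indexed by $\Z_+\times\Z^d$. The letter $Q$ stands both for its law and for the associated expectation. A path is a sequence $\gamma(0),\gamma(1),\dots$ in $\Z^d$ whose consecutive points are nearest neighbors, and $E_0$ is the expectation for simple random walk started at the origin. The partition function is
$$Z(T)=E_0e^{H_\gamma(T)},\qquad H_\gamma(T)=\sum_{t=0}^{T-1}V(t,\gamma(t)).$$
Our standing assumptions are:
\begin{enumerate}
\item[(AS0)] $V(0,0)$ is integrable, has mean zero and is not constant;
\item[(AS1)] the free energy $\lambda=\lim_{T\to\infty}T^{-1}Q(\ln Z(T))$ is finite.
\end{enumerate}
By Jensen's inequality $Q(\ln Z(T))$ is superadditive, so the limit exists and is also the supremum. The next assumption implies (AS1), and is in force only where we say so:
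\begin{enumerate}
\item[(AS2)] $Q(e^{\bar\eta|V(0,0)|})<\infty$ for some $\bar\eta>0$.
\end{enumerate}
We write $f\asymp g$ if $f/g$ is eventually bounded away from $0$ and $\infty$, and $f\simeq g$ if $f/g\to1$. The object of this paper is the rate
$$R(T,a)=-\ln Q\big(Z(T)\le e^{\lambda T-a}\big),\qquad R_\epsilon(T)=R(T,\epsilon T).$$

For $Z(T)$ to be small, all paths must be penalized at once. If the field is bounded from below, this costs order $T^{1+d}$, as in first-passage percolation \cite{CZ}. Otherwise it may be cheaper to make the field very negative near the origin. Cranston, Gauthier and Mountford \cite{CGM} studied this effect in passage percolation. For regular tails they found an integral test for the order $T^{1+d}$, and they obtained the order $T^2/\ln T$ for Gaussian weights when $d=1$. Ben-Ari \cite{BA} treated polymers satisfying (AS2) and $Q(-V(0,0)>v)=e^{-vG(v)}$ for large $v$, where $G$ increases continuously to infinity and $G(v)/v^d$ is monotone. His Theorems 2 and 3 determine $R_\epsilon(T)$ up to multiplicative constants for fixed $\epsilon$, except in one range of tails, where they give an upper bound. These are the results we improve.

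The closest later work concerns non-oriented first-passage percolation. For Weibull-type tails, Cosco and Nakajima \cite{CN} found the exact constant at fixed $\epsilon$ in terms of a discrete $p$-capacity (see also \cite{CNS}), and they remark that their method applies to last-passage percolation. For bounded weights, rate functions at the volume order were constructed in \cite{BGS,Ver}. For $a=o(T)$ there are concentration inequalities for $\ln Z(T)$ \cite{LW,AZ}. Sharp moderate deviation exponents for passage percolation are known under hypotheses on curvature and fluctuations \cite{GH,LN}.

We now describe the formula. Let $L_t$ be the set of possible positions at time $t$ of a path from the origin, and let $N_t=|L_t|$. Then
\begin{equation}\label{eq:N}
\sum_{t\ge0}N_tz^t=\frac{(1+z)^{d-1}}{(1-z)^{d+1}}.
\end{equation}
Thus $N_t$ is increasing, and it is a polynomial in $t$ of degree $d$ with leading coefficient $\omega=2^{d-1}/d!$. For $d\le2$ it equals $(1+t)^d$. Put
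$$h(v)=-\ln Q(-V(0,0)\ge v)\ \text{ for }v>0,\qquad h(v)=0\ \text{ for }v\le0,$$
and for $a>0$ define
$$\Phi_T(a)=\min\Big\{\sum_{t=0}^{T-1}N_th(v_t):\ v_t\ge0,\ \sum_{t=0}^{T-1}v_t\ge a\Big\},\qquad\Phi(a)=\inf_T\Phi_T(a).$$
This is the least cost of taking $a$ away from every path by lowering whole layers $\{t\}\times L_t$, each to a single level. Our first theorem compares $R$ with $\Phi_T$ for every length and every size of deviation.

\begin{theorem}\label{th:uniform}
Assume (AS2). There is a constant $C$, depending only on $d$ and the law of $V(0,0)$, such that the following hold for all $T\ge1$ and $a>0$.
\begin{enumerate}
\item $R\big(T,a-C\sqrt T\ln(2T)\big)\le\Phi_T(a)+\ln2$.
\item Let $s\in[1,\infty)$ satisfy $s\le\Phi_T(a)$, let $m=\min(T,s^{1/(1+d)})$ and let $\delta\in(0,\frac12]$. Then
$$R\Big(T,\ a+C\sqrt{Tm}\,\ln^2\frac{2T}m+C\frac m\delta\ln\frac1\delta\Big)\ge(1-\delta)s-\ln2.$$
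\end{enumerate}
\end{theorem}

For deviations of order at least $T$, no assumption beyond (AS0) and (AS1) is needed. Let
$$\I=\int_1^\infty\Big(\frac v{h(v)}\Big)^{1/d}dv.$$
Note that $R_\epsilon\equiv\infty$ if $Q(V(0,0)\le\lambda-\epsilon)=0$.

\begin{theorem}\label{th:general}~
\begin{enumerate}
\item If $\epsilon>0$ and $Q(V(0,0)\le\lambda-\epsilon)>0$, then $R_\epsilon(T)\asymp\Phi(T)$. This is of order $T^{1+d}$ if $\I<\infty$, and is $o(T^{1+d})$ if $\I=\infty$.
\item Suppose that $\I=\infty$, and let $\epsilon>0$ and $\delta\in(0,1)$. For all sufficiently large $T$ and all $a\ge\epsilon T$,
\begin{equation}\label{eq:formula}
(1-\delta)\Phi_T((1-\delta)a)\le R(T,a)\le\Phi_T((1+\delta)a)+\ln2.
\end{equation}
Moreover, $R_\epsilon(T)/\Phi(\epsilon T)\to1$ along a set of integers of density one.
\item Suppose that $\I<\infty$ and that (AS2) holds. Then there are $0<\epsilon'<\epsilon$ with $\limsup_TR_\epsilon(T)/\Phi_T(\epsilon'T)<1$. Hence the lower bound in \eqref{eq:formula} fails for small $\delta$.
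\end{enumerate}
\end{theorem}

The factors $1\pm\delta$ inside $\Phi_T$ allow for jumps of $h$. For regularly varying tails they disappear and the minimum can be computed.

\begin{corollary}\label{cor:rv}
Let $h$ be regularly varying with index $\alpha\in[0,1+d)$, and put
$$\kappa_\alpha=1\ \text{ if }\alpha\le1,\qquad\kappa_\alpha=\Big(\sum_{t\ge0}N_t^{-1/(\alpha-1)}\Big)^{1-\alpha}\ \text{ if }\alpha>1.$$
Then $R(T,a)\simeq\kappa_\alpha h(a)$ as $T\to\infty$, uniformly in $a\ge\epsilon T$, for every $\epsilon>0$. Under (AS2) this holds uniformly in $a\ge T^\beta$, for every $\beta>\frac{1+d}{2(1+d)-\alpha}$.
\end{corollary}

At the critical index, the function $F$ introduced in \cite{BA} gives the exact asymptotics.

\begin{corollary}\label{cor:critical}
Suppose that $\I=\infty$ and $h(v)\simeq vG(v)$, where $G$ is an increasing bijection of $[0,\infty)$ that is regularly varying with index $d$. Let $G^{inv}$ be its inverse, and define $F$ and $\eta$ by
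$$F(z)=z^{1/d}\int_{G^{inv}(1)}^{G^{inv}(z)}G(v)^{-1/d}dv\quad(z\ge1),\qquad F(\eta(T))=T.$$
Then $R_\epsilon(T)\simeq\omega\,\epsilon^{1+d}\,T\eta(T)$ for every $\epsilon>0$.
\end{corollary}

\begin{example}~
\begin{enumerate}
\item If $h(v)\simeq v^{1+d}(\ln v)^\beta$ with $\beta<d$, then
$$R_\epsilon(T)\simeq\omega(1-\beta/d)^d(\epsilon T)^{1+d}(\ln T)^{\beta-d}.$$
\item If $h(v)\simeq v^{1+d}e^{-(\ln v)^\beta}$ with $0<\beta<1$, then
$$R_\epsilon(T)\simeq\omega(\beta/d)^d\,h(\epsilon T)\,(\ln T)^{-d(1-\beta)}.$$
Here \cite[Corollary 1]{BA} gives only $R_\epsilon(T)=o(h(T))$.
\end{enumerate}
\end{example}

\begin{corollary}\label{cor:gauss}
Let $V(0,0)$ be Gaussian with variance $\sigma^2$, and let $\epsilon>0$. If $d=1$, then $R_\epsilon(T)\simeq\epsilon^2T^2/(2\sigma^2\ln T)$. If $d\ge2$, then
$$R_\epsilon(T)=\frac{\epsilon^2T^2}{2\sigma^2\sum_{t\ge0}N_t^{-1}}+O\big(T^{\frac32+\frac1{1+d}}\ln^2T\big).$$
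For $d=2$ the leading term is $3\epsilon^2T^2/(\pi^2\sigma^2)$.
\end{corollary}

For light tails, and in particular for bounded fields, Theorem \ref{th:uniform} connects the concentration scale to the order $T^{1+d}$. No curvature hypothesis is involved.

\begin{corollary}\label{cor:light}
Assume (AS2) and $\I<\infty$. There is $C$ such that for all $T\ge1$ and $1\le u\le\sqrt T$,
$$Q\Big(\ln Z(T)\le\lambda T-Cu\sqrt T\,\ln^2\frac{2T}{u^2}\Big)\le e^{-u^{2(1+d)}}.$$
\end{corollary}

Two questions are not settled here. When $\I<\infty$ and $a$ is of order $T$, we obtain the order of the rate but not its constant. Also, we do not claim that the threshold for $\beta$ in Corollary \ref{cor:rv} is optimal. We expect the true threshold to depend on the fluctuation exponent of $\ln Z(T)$.

It remains to describe the method. The outline is that of \cite{CGM,BA}. The upper bound on the rate comes from lowering layers. For the lower bound, one leaves the origin along a well-spread family of paths and then uses independence. Averaging over a random path is also used in \cite{CN}.

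Two ingredients make this outline exact and quantitative. The first is a random path that is \emph{exactly} uniform on every $L_t$. Its existence is an instance of the product theorem for normalized matchings \cite{Har,HK}. Along this path we average the cost $h(-V)$ rather than the field. The cost is dominated by an exponential variable whatever the law is, so neither regularity nor convexity of $h$ plays a role.

The second ingredient is an estimate away from the origin (Lemma \ref{lem:bulk}). It replaces tubes of fixed width by blocks on all dyadic scales. The width of a block is the distance that the polymer can travel cheaply on that scale. We never need to know this distance, only that it grows by a bounded factor from one scale to the next.

\section{Proofs}

Unless we say otherwise, $c$ and $C$ are positive constants that depend only on $d$ and the law of the field, and their values may change. Put $Y=-V(0,0)$ and $S_n=\sum_{t<n}N_t$, so that $cn^{1+d}\le S_n\le Cn^{1+d}$. Let $Z_{n,x}(T)$ be the partition function of the shifted field $V(n+\cdot,x+\cdot)$. The letter $e$, when used as a point of $\Z^d$, denotes a neighbor of the origin.

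The function $h$ is non-decreasing and lower semicontinuous, so the minimum defining $\Phi_T$ is attained. It tends to infinity, it is finite at some positive point, and $h(v)\ge h_0=-\ln Q(Y>0)>0$ for $v>0$. We also have
\begin{equation}\label{eq:exp}
Q(h(Y)\ge u)\le e^{-u},\qquad u>0,
\end{equation}
because $\{v:h(v)\ge u\}$ is a half-line, each point $v$ of which satisfies $Q(Y\ge v)\le e^{-u}$. A \emph{profile} is a finitely supported sequence $v_t\ge0$, and its \emph{cost} is $\sum_tN_th(v_t)$.

\begin{lemma}\label{lem:Phi}~
\begin{enumerate}
\item A profile of cost $s$ has at most $Cs^{1/(1+d)}$ positive entries. The value $\Phi(a)$ is finite and is attained by a non-increasing profile with sum $a$. We have $\Phi_T(a)=\Phi(a)$ for $T\ge C\Phi(a)^{1/(1+d)}$. Also $\Phi\le h$, and $\Phi(a)\to\infty$ as $a\to\infty$.
\item $\Phi(ka)\le Ck^{1+d}\Phi(a)$ for all $a>0$ and all real $k\ge1$.
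\item If $\I<\infty$, then $\Phi(a)\ge ca^{1+d}$ for all $a>0$. If $\I=\infty$, then $\Phi(a)=o(a^{1+d})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A profile with $k$ positive entries costs at least $h_0S_k$. Rearranging it in non-increasing order, or decreasing its entries, does not raise the cost. Finiteness follows by using many entries equal to a point where $h$ is finite, and $\Phi\le h$ by using one entry. Profiles of bounded cost have boundedly many entries, each of bounded size, so $\Phi(a)\to\infty$.

(ii) We may take $k$ to be an integer. Repeat each entry $k$ times and use $\sum_{i<k}N_{kt+i}\le Ck^{1+d}N_t$.

(iii) Let $c_j=2^j(2^j/h(2^j))^{1/d}$ for $j\ge0$. Since $h$ is monotone, $\I<\infty$ if and only if $\sum_jc_j<\infty$. Consider a profile of finite cost $s$ with $k$ positive entries, of which $n_j$ lie in $[2^j,2^{j+1})$. Then $s\ge c\sum_jh(2^j)n_j^{1+d}$. H\"older's inequality gives, for each $J\ge0$,
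\begin{equation}\label{eq:holder}
\sum_tv_t\le2^Jk+\sum_{j\ge J}2^{j+1}n_j\le2^Jk+C\Big(\sum_{j\ge J}c_j\Big)^{d/(1+d)}s^{1/(1+d)}.
\end{equation}
With $J=0$ and (i), this proves the first claim.

For the second, fix $J$ and put $k_j=\lfloor M2^{-j}c_j\rfloor$ for $0\le j\le J$, with $M$ large. Let $v_t$ be the largest $2^j$ with $j\le J$ and $k_j>t$, or $0$ if there is none. Then
\begin{gather*}
\sum_tv_t\ge\frac12\sum_{j\le J}2^jk_j\ge\frac M4\sum_{j\le J}c_j,\\
\sum_tN_th(v_t)\le\sum_{j\le J}S_{k_j}h(2^j)\le CM^{1+d}\sum_{j\le J}c_j.
\end{gather*}
By (ii), $\limsup_a\Phi(a)/a^{1+d}\le C(\sum_{j\le J}c_j)^{-d}$. Let $J\to\infty$.
\end{proof}

\subsection{Lower Bound}

This subsection proves the following.

\begin{prop}\label{pr:lower}~
\begin{enumerate}
\item Under (AS2), the bound in Theorem \ref{th:uniform}(ii) holds with $(1-4\delta)s-\ln2$ on the right.
\item Suppose that $\I=\infty$. Let $\epsilon>0$, and let $\delta>0$ be sufficiently small. Then for all sufficiently large $T$ and all $a\ge\epsilon T$,
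$$R(T,(1+4\delta)a)\ge(1-3\delta)\Phi_T(a)-\ln2.$$
\end{enumerate}
\end{prop}

We start near the origin, with a direct construction of the random path.

\begin{lemma}\label{lem:path}
There is a random path $\gamma$ such that $\gamma(t)$ is uniformly distributed on $L_t$ for every $t\ge0$.
\end{lemma}

\begin{proof}
We prove this by induction on $d$, together with the log-concavity of $(N_t)$. For $d=1$ we have $N_t=1+t$. Take $\gamma(t)=2\lfloor(1+t)U\rfloor-t$ with $U$ uniform on $(0,1)$.

Let $d\ge2$, and let primes refer to dimension $d-1$. The set $L_t$ consists of the points $(x',\pm j)$ with $0\le j\le t$ and $x'\in L'_{t-j}$. So $N_t=\sum_{j\le t}p_jN'_{t-j}$, where $p_0=1$ and $p_j=2$ for $j\ge1$. This gives \eqref{eq:N}. It also shows that $(N_t)$ is log-concave, being a convolution of positive log-concave sequences.

Consider the probability distributions $\nu_t(j)=p_jN'_{t-j}/N_t$ on $\{0,\dots,t\}$. On $\{0,\dots,t+1\}$ the two ratios
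$$\frac{\nu_{t+1}(j)}{\nu_t(j)}\propto\frac{N'_{t+1-j}}{N'_{t-j}},\qquad\frac{\nu_t(j-1)}{\nu_{t+1}(j)}\propto\frac{p_{j-1}}{p_j}$$
are non-decreasing in $j$, with the convention $N'_{-1}=p_{-1}=0$. Hence $\nu_{t+1}$ lies stochastically between $\nu_t$ and its translate by $1$. Let $J_t$ be the quantile of $\nu_t$ at a uniform random level, the same level for all $t$. Then $J_{t+1}-J_t\in\{0,1\}$. Take $\gamma'$, $(J_t)$ and a fair sign $\varsigma$ independent, and set
$$\gamma(t)=\big(\gamma'(t-J_t),\varsigma J_t\big).$$
This is a path, and $\gamma(t)$ takes each value in $L_t$ with probability $1/N_t$.
\end{proof}

We call this the \emph{uniform path}. It is always taken independent of the field.

\begin{lemma}\label{lem:open}
Let $\xi:\R\to[0,\infty]$ be non-decreasing, and let $n\ge1$, $u>0$ and $\delta\in(0,1)$. Let $A$ be the set of endpoints $\gamma(n)$ of those paths from the origin that satisfy
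\begin{equation}\label{eq:open}
\sum_{t<n}N_t\,\xi\big(-V(t,\gamma(t))\big)<u.
\end{equation}
Then $Q(|A|<\delta N_n)\le\big(Q(e^{(1-\delta)\xi(Y)})\big)^{S_n}e^{-(1-\delta)^2u}$.
\end{lemma}

\begin{proof}
The average of the left side of \eqref{eq:open} over the uniform path is
$$\Xi=\sum_{t<n}\sum_{x\in L_t}\xi(-V(t,x)).$$
If $\Xi\le(1-\delta)u$, then the uniform path satisfies \eqref{eq:open} with probability at least $\delta$. Its endpoint is uniform, so $|A|\ge\delta N_n$. It remains to apply Markov's inequality to $e^{(1-\delta)\Xi}$.
\end{proof}

The set $A$ is independent of the field at times $t\ge n$. If every path satisfying \eqref{eq:open} has $H_\gamma(n)>-a'$, and if $A\ne\emptyset$ and $n\le T$, then
\begin{equation}\label{eq:glue}
\ln Z(T)>-a'-n\ln(2d)+\max_{x\in A}\ln Z_{n,x}(T-n).
\end{equation}
We will bound the last term by averaging over random chains of blocks.

\begin{lemma}\label{lem:average}
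Consider finitely many disjoint time intervals, indexed by $k$. For each $k$, let $(W_{k,i})_i$ be finitely many random variables, each distributed as $W_k$. Suppose that $W_{k,i}$ is a function of the field on a finite set $D_{k,i}$ of sites whose times lie in the $k$th interval. Let $i_k$ be random indices with law $\mathbb P$, independent of the field, such that $\mathbb P(z\in D_{k,i_k})\le q_k$ for every site $z$. Let $\overline W$ be the $\mathbb P$-average of $\sum_kW_{k,i_k}$. Then for $\Theta>0$,
$$\ln Q(e^{\Theta\overline W})\le\sum_kq_k^{-1}\ln Q(e^{\Theta q_kW_k}).$$
\end{lemma}

\begin{proof}
We use Finner's inequality \cite{Fin}. It states that if $f_i\ge0$ is a function of the independent variables indexed by $D_i$, and if $c_i\ge0$ satisfy $\sum_{i:z\in D_i}c_i\le1$ for every $z$, then $Q(\prod_if_i^{c_i})\le\prod_iQ(f_i)^{c_i}$. For each $k$, apply it with $f_i=e^{\Theta q_kW_{k,i}}$ and $c_i=\mathbb P(i_k=i)/q_k$. Different time intervals are independent.
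\end{proof}

For $y\in L_t$ and real $n\ge1$ put
\begin{gather*}
Z(t,y)=E_0[e^{H_\gamma(t)};\gamma(t)=y],\qquad g(t,y)=\lambda t-Q(\ln Z(t,y)),\\
\varrho(n)=\sqrt n\,\ln^2(2n).
\end{gather*}
The function $g$ is nonnegative and subadditive. It is invariant under permutations and sign changes of the coordinates of $y$. The next lemma supplies the blocks, and is proved in the appendix.

\begin{lemma}\label{lem:blocks}~
\begin{enumerate}
\item Assume (AS2). There is $C_0\ge2$ such that, with $\theta_n=1/(C_0\sqrt n\ln(2n))$, the following holds for all integers $n\ge1$. If $\Gamma$ is a nonempty set of paths from the origin of length $t\le2n$, and $X=\ln E_0[e^{H_\gamma(t)};\Gamma]$, then $Q(e^{\pm\theta_n(X-Q(X))})\le2$.
\item Assume (AS2). There are a constant $C_1$ and positive integers $b_j$, with $b_0=1$ and $b_{j+1}\le C_1b_j$, such that for all $j\ge0$ and all $e$ the variable
$$W^{j,e}=\lambda2^j-\ln E_0\Big[e^{H_\gamma(2^j)};\ \gamma(2^j)=b_je,\ \max_{t\le2^j}|\gamma(t)|_\infty\le C_1b_j\Big]$$
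satisfies $Q\big(\exp\big(W^{j,e}/(C_1\varrho(2^j))\big)\big)\le2$.
\item Under (AS0) and (AS1) alone, $g(2n,0)=o(n)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:bulk}
Assume (AS2). For all integers $1\le m\le T$ and every finite $A\subset\Z^d$ with $|A|\ge m^d$,
$$Q\Big(\max_{x\in A}\ln Z_{0,x}(T)<\lambda T-Cm\varrho(T/m)\Big)\le e^{-m^{1+d}}.$$
\end{lemma}

\begin{proof}
Let $J\ge0$ be maximal with $m(2^{J+1}-1)\le T$, so that $2^J\le T/m$. The remainder $T-m(2^{J+1}-1)$ is less than $2m\cdot2^J$. Dividing it by $2^J$ and expanding what is left in base two, we obtain
$$T=\sum_{j=0}^Jm_j2^j,\qquad m\le m_j\le3m.$$
Let $X$ be uniform on $A$ and let $\gamma_0,\dots,\gamma_J$ be uniform paths, all independent. We form a chain that starts at $X$ and runs through stages $j=0,\dots,J$. Stage $j$ has $m_j$ steps of duration $2^j$, whose displacements are the successive increments of $b_j\gamma_j$. To each step we attach the corresponding space-time translate of $W^{j,e}$. The law of this variable does not depend on $e$.

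By the Markov property of the walk, $\lambda T-\ln Z_{0,X}(T)$ is at most the sum of the attached variables. Hence $\max_{x\in A}\ln Z_{0,x}(T)\ge\lambda T-\overline W$, where $\overline W$ is the average of this sum over the chain.

Fix a step in stage $j$. Its variable can depend on a given site $(t,x)$ only if the step starts within $\ell^\infty$-distance $C_1b_j$ of $x$. If $j\ge1$, the starting point is $b_{j-1}\gamma_{j-1}(m_{j-1})$ plus an independent vector. Since $b_j\le C_1b_{j-1}$, the probability of this event is at most $(2C_1^2+1)^d/N_{m_{j-1}}$. If $j=0$, the same argument applied to $X$ gives the bound $(2C_1+1)^d/|A|$. So Lemma \ref{lem:average} applies with all $q_k$ equal to $q=Cm^{-d}$.

Take $\Theta=1/(qC_1\varrho(2^J))$. Lemma \ref{lem:blocks}(ii) and Jensen's inequality give
$$\ln Q(e^{\Theta\overline W})\le\frac{\ln2}q\sum_{j=0}^Jm_j\frac{\varrho(2^j)}{\varrho(2^J)}\le Cm^{1+d}.$$
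By Markov's inequality, $Q(\overline W>C'm\varrho(2^J))\le e^{-m^{1+d}}$ for a large constant $C'$.
\end{proof}

Without (AS2) we use a single scale. The definition of $\Phi$ itself provides the tail bound that is needed.

\begin{lemma}\label{lem:heavy}
Suppose that $\I=\infty$, and let $\epsilon>0$ and $\delta\in(0,\frac13)$. There is an integer $r\ge1$ such that the following holds for every $c_1>0$ and all sufficiently large $a$. If $m\ge1$, $c_1m^{1+d}\le\Phi(a)$, $c_1m^d\le|A|<\infty$, and $T\le a/\epsilon$ is a multiple of $r$, then
$$Q\Big(\max_{x\in A}\ln Z_{0,x}(T)<\lambda T-3\delta a\Big)\le e^{-m^{1+d}/c_1}.$$
\end{lemma}

\begin{proof}
In this proof constants may also depend on $\epsilon$, $\delta$ and $c_1$. Limits are taken as $a\to\infty$ and are uniform in $m$, $A$ and $T$. By Lemma \ref{lem:Phi}(iii), $\ell=a/m\to\infty$.

By Lemma \ref{lem:blocks}(iii) and subadditivity, there is an odd $r$ with $g(r,e)<\delta\epsilon r$. Let $W^0=\lambda r-\ln Z(r,e)$, and choose $K>0$ with $Q(\max(W^0,-K))\le\delta\epsilon r$. Put
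$$M=(1+K/\epsilon)a,\qquad W=\min\big(\max(W^0,-K),M\big).$$
Form the chain whose position at time $kr$ is $X+\gamma(k)$, for $0\le k\le T/r$. Here $X$ is uniform on $A$ and $\gamma$ is an independent uniform path. Attach to each step the corresponding copy of $W$, and let $\overline W$ be the average of their sum.

If $\overline W\le3\delta a$, then some chain has sum at most $3\delta a<a$. It has at most $a/\epsilon$ terms, each at least $-K$, so none of them equals $M$. Thus $W^0\le W$ along this chain, and $\max_{x\in A}\ln Z_{0,x}(T)\ge\lambda T-3\delta a$. It therefore suffices to bound $Q(\overline W>3\delta a)$.

Each value of $X+\gamma(k)$ has probability at most $\min(1/|A|,1/N_k)$. So Lemma \ref{lem:average} applies with $q_k=C\max(m,k)^{-d}$. Taking $\Theta=m^{1+d}/(c_1\delta a)$, we get
\begin{equation}\label{eq:psi}
\ln Q(e^{\Theta\overline W})\le\Theta\sum_{k<T/r}\psi(\tau_k),\qquad\tau_k=\Theta q_k\le\frac C\ell\min\Big(1,\frac mk\Big),
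\end{equation}
where $\psi(\tau)=\tau^{-1}Q(e^{\tau W}-1)$. Since $W\ge-K$,
$$\psi(\tau)\le Q(W)+\tau K^2+\int_0^\infty(e^{\tau v}-1)Q(W>v)\,dv.$$

We split the integral at $v_*=\ell(\ln\ell)^{3/4}$. By Lemma \ref{lem:Phi}, for $0<u\le M$,
$$h(u)\ge\Phi(u)\ge c(u/M)^{1+d}\Phi(M)\ge c(u/\ell)^{1+d}.$$
Keeping a single path in $Z(r,e)$ shows that $W^0$ is at most $r(\lambda+\ln(2d))$ plus a sum of $r$ copies of $Y$. Hence, for large $a$ and $v_*\le v<M$,
$$Q(W>v)\le re^{-h(v/(2r))}\le re^{-c(v/\ell)^2}.$$
For $v\ge M$ this probability vanishes. So for $\tau\le C/\ell$ the integral over $v\ge v_*$ is at most $C\ell e^{-c(\ln\ell)^{3/2}}=o(1)$. The integral over $v\le v_*$ is at most $(e^{\tau v_*}-1)Q(|W^0|)$. Therefore
$$\psi(\tau_k)\le\delta\epsilon r+o(1)+C(e^{\tau_kv_*}-1).$$

If $k\ge m\sqrt\ell$, then $\tau_kv_*=o(1)$. There are at most $2a/\sqrt\ell$ other values of $k$, and for them $e^{\tau_kv_*}\le e^{C(\ln\ell)^{3/4}}=o(\sqrt\ell)$. The sum in \eqref{eq:psi} is thus at most $\delta a+o(a)\le2\delta a$. It follows that $Q(\overline W>3\delta a)\le e^{-\Theta\delta a}$, which is the claim.
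\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:lower}]
(i) Let $\bar m=\lceil s^{1/(1+d)}\rceil$ and $n_0=\lceil C\bar m/\delta\rceil$, with $C\ge1$ so large that $\delta N_{n_0}\ge\bar m^d$. Set $n=n_0$ if $T\ge2n_0$, and $n=T$ otherwise. In both cases $n\le Cm/\delta$, and so $S_n\le C\delta^{-1-d}s$.

We apply Lemma \ref{lem:open} with $u=(1-\delta)s$ and $\xi=(h-K)_+$, where $K=C_2\ln(1/\delta)\ge1$. By \eqref{eq:exp}, $Q(e^{(1-\delta)\xi(Y)})\le1+e^{-K}/\delta$. If the constant $C_2$ is large, then $S_ne^{-K}/\delta\le\delta s$, and hence
\begin{equation}\label{eq:few}
Q(|A|<\delta N_n)\le e^{\delta s-(1-\delta)^3s}\le e^{-(1-4\delta)s}.
\end{equation}

Let $\gamma$ satisfy \eqref{eq:open}, and put $y_t=-V(t,\gamma(t))$. By (AS2), $v\le C(1+h(v))$ for all $v$. We sort the times $t<n$ into three classes.
\begin{itemize}
\item If $h(y_t)>K/\delta$, then $\xi(y_t)\ge(1-\delta)h(y_t)$. These $y_t$, completed by zeros, form a profile of cost less than $s\le\Phi_T(a)$. Their sum is therefore less than $a$.
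\item If $2K<h(y_t)\le K/\delta$, then $\xi(y_t)\ge1$. The number $k$ of such times satisfies $S_k\le s$ and $k\le T$, so $k\le Cm$. These $y_t$ sum to at most $CmK/\delta$.
\item The $y_t$ with $h(y_t)\le2K$ sum to at most $CKn\le CmK/\delta$.
\end{itemize}
Thus \eqref{eq:glue} holds with $a'=a+CmK/\delta$. Note also that $n(\lambda+\ln(2d))\le Cm/\delta$.

If $n=T$, the claim now follows from \eqref{eq:few}. Otherwise $T-n\ge\bar m$ and $m\le\bar m\le2m$. Condition on the first $n$ layers. When $|A|\ge\delta N_n$, Lemma \ref{lem:bulk} shows that the maximum in \eqref{eq:glue} is at least $\lambda(T-n)-Cm\varrho(T/m)$, except with probability $e^{-\bar m^{1+d}}\le e^{-s}$. Since $m\varrho(T/m)=\sqrt{Tm}\ln^2(2T/m)$, adding the two exceptional probabilities proves the claim.

(ii) Since $\I=\infty$, the function $h$ is finite, and so is $s=\Phi_T(a)$. Let $m=\min(T,s^{1/(1+d)})$. By Lemma \ref{lem:Phi}(i), either $s=\Phi(a)$ or $T^{1+d}\le C\Phi(a)$. Hence $m^{1+d}\le C\Phi(a)$. As $T\to\infty$ we therefore have $s\to\infty$ and $m=o(a)$, uniformly in $a\ge\epsilon T$.

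Take $r$ from Lemma \ref{lem:heavy}. If $T\le2\delta s^{1/(1+d)}$, put $n=T$. Otherwise choose $n$ between $\delta s^{1/(1+d)}$ and $2\delta s^{1/(1+d)}$ so that $r$ divides $T-n$. In both cases $\delta m\le n\le m$ and $S_n\le C\delta^{1+d}s$.

Apply Lemma \ref{lem:open} with $\xi=h$ and $u=s$. By \eqref{eq:exp}, for small $\delta$,
$$Q(|A|<\delta N_n)\le\delta^{-S_n}e^{-(1-\delta)^2s}\le e^{-(1-3\delta)s}.$$
By the definition of $\Phi_T(a)$, \eqref{eq:glue} holds with $a'=a$. Also $n(\lambda+\ln(2d))\le\delta a$ for large $T$. This settles the case $n=T$.

In the other case $s\le(m/(2\delta))^{1+d}$. Choose $c_1>0$, independent of $T$ and $a$, such that $c_1m^{1+d}\le\Phi(a)$, $c_1m^d\le\delta N_n$ and $c_1s\le m^{1+d}$. Condition on the first $n$ layers. When $|A|\ge\delta N_n$, Lemma \ref{lem:heavy} shows that the maximum in \eqref{eq:glue} is at least $\lambda(T-n)-3\delta a$, except with probability $e^{-s}$.
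\end{proof}

\subsection{Upper Bound}

\begin{prop}\label{pr:upper}
Let $u_T=Q((\ln Z(T)-\lambda T)_+)$. For all $T\ge1$ and $a>0$,
$$R(T,a-2u_T)\le\Phi_T(a)+\ln2.$$
Moreover $u_T=o(T)$, and under (AS2) we have $u_T\le C\sqrt T\ln(2T)$.
\end{prop}

\begin{proof}
Assume that $\Phi_T(a)<\infty$, and let $v$ be a minimizer. The event
\begin{equation}\label{eq:plant}
B_v=\{V(t,x)\le-v_t\text{ whenever }v_t>0\text{ and }x\in L_t\}
\end{equation}
has probability $e^{-\Phi_T(a)}$. Let $Z'$ be the partition function with the field set to $0$ on the layers where $v_t>0$. It is independent of $B_v$, and on $B_v$ we have $\ln Z(T)\le\ln Z'-a$.

The function $\ln Z(T)$ is convex in the field, and the field is centered. So $\ln Z'$ is at most the conditional expectation of $\ln Z(T)$ given the other layers. It follows that $Q((\ln Z'-\lambda T)_+)\le u_T$, and hence $Q(\ln Z'\le\lambda T+2u_T)\ge\frac12$. This proves the first claim.

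Recall that $Q(\ln Z(T))\le\lambda T$. Under (AS2), Lemma \ref{lem:blocks}(i) then gives $u_T\le2/\theta_T$. In general the same fact gives $u_T\le Q((\lambda T-\ln Z(T))_+)$. For fixed $n$, $\ln Z(T)$ is at least a sum of $\lfloor T/(2n)\rfloor$ independent copies of $\ln Z(2n,0)$, plus a remainder bounded in $L^1$. By the law of large numbers in $L^1$, $\limsup_Tu_T/T\le g(2n,0)/(2n)$. Now use Lemma \ref{lem:blocks}(iii).
\end{proof}

\subsection{Proof of Theorems \ref{th:uniform} and \ref{th:general} and Corollaries \ref{cor:rv}--\ref{cor:light}}

\begin{proof}[Proof of Theorem \ref{th:uniform}]
Part (i) follows from Proposition \ref{pr:upper}. Part (ii) is Proposition \ref{pr:lower}(i) with $\delta/4$ in place of $\delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:light}]
Let $s=4u^{2(1+d)}$. By Lemma \ref{lem:Phi}(iii), $s\le\Phi_T(a)$ for $a=Cu^2$. Apply Theorem \ref{th:uniform}(ii) with $\delta=\frac12$, and note that $u^2\le m\le2u^2\le2u\sqrt T$.
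\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
We begin with (ii). Since $\Phi_T\ge\Phi$ and $\Phi$ tends to infinity, \eqref{eq:formula} follows from Propositions \ref{pr:lower}(ii) and \ref{pr:upper} after adjusting $\epsilon$ and $\delta$. By Lemma \ref{lem:Phi}, we may replace $\Phi_T$ by $\Phi$ in \eqref{eq:formula} when $a=\epsilon T$ and $T$ is large.

Put $\varphi(u)=\ln\Phi(\epsilon u)$. For $\delta<\frac12$ and large $T$,
$$\Big|\ln\frac{R_\epsilon(T)}{\Phi(\epsilon T)}\Big|\le2\delta+\varphi((1+\delta)T)-\varphi((1-\delta)T).$$
For integers $T\in[X,2X]$, the intervals $[(1-\delta)T,(1+\delta)T]$ lie in $[X/2,4X]$ and cover each point at most $C\delta X+1$ times. The function $\varphi$ is non-decreasing, and $\varphi(4X)-\varphi(X/2)\le C$ by Lemma \ref{lem:Phi}(ii). So the average of the left side over these $T$ is at most $C\delta+o(1)$. As $\delta$ is arbitrary, these averages tend to $0$. This gives convergence along a set of density one.

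(i) The order of $\Phi$ is given by Lemma \ref{lem:Phi}. If $\I=\infty$, then $R_\epsilon\asymp\Phi$ by (ii) and Lemma \ref{lem:Phi}(ii).

Suppose that $\I<\infty$. Requiring $V\le\lambda-\epsilon$ at all $S_T$ relevant sites shows that $R_\epsilon(T)=O(T^{1+d})$. For the converse, recall that the free energy is a supremum over $T$. By monotone convergence we can therefore choose $K>0$ so that the free energy of $\min(V,K)$ exceeds $\lambda-\epsilon/2$. Centering this field adds a nonnegative constant, so the function $h$ of the centered field is at least that of $V$. Since $h(v)\ge\Phi(v)\ge cv^{1+d}$, the centered field satisfies the hypotheses of Corollary \ref{cor:light}. Taking $u=\delta\sqrt T$ there, with $\delta$ small, gives $R_\epsilon(T)\ge\delta^{2(1+d)}T^{1+d}$ for large $T$.

(iii) Here $\Phi(a)\asymp a^{1+d}$. Let $a=\epsilon'T$, and take a non-increasing minimizer of $\Phi(a)$, with $k$ positive entries. For small $\epsilon'$ and large $T$ we have $k\le T/2$, by Lemma \ref{lem:Phi}(i). By \eqref{eq:holder} with a large fixed $J$, we also have $k\ge c_2a$ for a constant $c_2>0$.

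Keep only the first $n=k-\lfloor\delta k\rfloor$ entries. The resulting profile $v$ has sum at least $(1-\delta)a$. Its cost is at most $\Phi(a)-h_0S_{\lfloor\delta k\rfloor}\le(1-c_\delta)\Phi(a)$ for some $c_\delta>0$ and all large $T$. By Lemma \ref{lem:blocks}(i) and a union bound, with probability tending to one,
$$\max_{x\in L_n}\ln Z_{n,x}(T-n)\le\lambda(T-n)+T^{2/3}.$$
This event is independent of the event $B_v$ in \eqref{eq:plant}. Intersecting the two gives, for large $T$,
$$R\big(T,(1-\delta)(1+c_2\lambda)a-T^{2/3}\big)\le(1-c_\delta)\Phi(a)+1.$$
Finally $\lambda\ge\frac12Q(\ln Z(2))>0$, by the strict form of Jensen's inequality. So for small $\delta$ we can choose $\epsilon$ with $\epsilon'<\epsilon<(1-\delta)(1+c_2\lambda)\epsilon'$.
\end{proof}

Below we use the uniform convergence theorem, Potter's bounds and Karamata's theorem for regularly varying functions \cite[Section 1.5]{BGT}.

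\begin{proof}[Proof of Corollary \ref{cor:rv}]
The number $\kappa_\alpha$ is the infimum of $\sum_{t:u_t>0}N_tu_t^\alpha$ over sequences $u_t\ge0$ with sum $1$. This is clear for $\alpha\le1$, and follows from H\"older's inequality for $\alpha>1$. The infimum is approached by finitely supported sequences. Taking $v_t=au_t$ shows that $\limsup\Phi_T(a)/h(a)\le\kappa_\alpha$ as $T,a\to\infty$.

Conversely, let $v$ be a non-increasing minimizer of $\Phi(a)$ with sum $a$, and fix $\alpha'\in(\alpha,1+d)$. Potter's bounds and $h\ge h_0$ give $h(y)\ge c(y/a)^{\alpha'}h(a)$ for $0<y\le a$ and large $a$. Since $S_{t+1}h(v_t)\le\Phi(a)\le h(a)$, we get
$$v_t/a\le C(1+t)^{-(1+d)/\alpha'},$$
which is summable. Hence every sequence $a\to\infty$ has a subsequence along which $v_t/a\to u_t$ for all $t$, with $\sum_tu_t=1$. Fatou's lemma gives $\liminf\Phi(a)/h(a)\ge\kappa_\alpha$.

Thus $\Phi_T(a)\simeq\kappa_\alpha h(a)$ as $T,a\to\infty$, and the first claim follows from \eqref{eq:formula}. For the second, apply parts (i) and (ii) of Theorem \ref{th:uniform} at $(1+\delta)a$ and $(1-\delta)a$ respectively, with $\delta$ fixed and $s=\Phi_T((1-\delta)a)$. We have $m\le a^{\alpha/(1+d)+o(1)}$ and $T\le a^{1/\beta}$. Since $\frac1{2\beta}+\frac\alpha{2(1+d)}<1$, all the error terms are $o(a)$. Let $\delta\to0$.
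\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:critical}]
The function $U(y)=\int_{G^{inv}(1)}^yG^{-1/d}$ tends to infinity. By Karamata's theorem it is slowly varying, and $yG(y)^{-1/d}=o(U(y))$. So $F$ and $\eta$ are regularly varying with indices $1/d$ and $d$, and $z^{1/d}+G^{inv}(z)=o(F(z))$.

Let $k(z)=|\{t:N_t\le z\}|=(z/\omega)^{1/d}+O(1)$. Put $u_t=G^{inv}(z/N_t)$ for $t<k(z)$, and $u_t=0$ otherwise. As $z\to\infty$,
$$X(z):=\sum_tu_t=k(z)G^{inv}(1)+\int_{G^{inv}(1)}^{G^{inv}(z)}k\big(z/G(v)\big)dv\simeq\omega^{-1/d}F(z).$$
The convex function $\tilde h(v)=(1+d)\int_0^vG$ satisfies $\tilde h(v)\simeq vG(v)\simeq h(v)$. We have $N_tu_tG(u_t)=zu_t$. For fixed $K$, the entries $u_t\le K$ contribute $O(zk(z))=o(zX(z))$ to each of the following three expressions, and so
$$\sum_tN_th(u_t)\simeq\sum_tN_t\tilde h(u_t)\simeq zX(z).$$
In particular $\Phi(X(z))\le(1+o(1))zX(z)$.

Now take a minimizer of $\Phi(X(z))$, and let $v$ be obtained from it by setting to zero all entries that are at most $K$. By Lemma \ref{lem:Phi}, $\sum_tv_t\ge(1-o(1))X(z)$. If $K$ is large, then for all $t$,
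$$N_t\tilde h(v_t)\ge N_t\tilde h(u_t)+(1+d)z(v_t-u_t).$$
For $t<k(z)$ this is convexity. For the other $t$ it holds because $N_t>z$ and $\tilde h(y)\ge(1+d)y$ for $y>K$. Summing over $t$ gives $\sum_tN_t\tilde h(v_t)\ge(1-o(1))zX(z)$. As $K$ is arbitrary, $\Phi(X(z))\simeq zX(z)$.

For $z=(1\pm\delta)\omega\eta(a)$ we have $X(z)\simeq(1\pm\delta)^{1/d}a$. By monotonicity, $\Phi(a)\simeq\omega a\eta(a)$. This is regularly varying with index $1+d$, and \eqref{eq:formula} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gauss}]
For $v\ge0$ we have $0\le h(v)-v^2/(2\sigma^2)\le C\ln(2+v)$. If $d=1$, apply Corollary \ref{cor:critical} with $G(v)=v/(2\sigma^2)$, for which $F(z)=2\sigma^2z\ln z$.

Let $d\ge2$, so that $\kappa_2=1/\sum_tN_t^{-1}$. By the Cauchy--Schwarz inequality, $\Phi_T(a)\ge s:=\kappa_2a^2/(2\sigma^2)$. For $a\asymp T$, the profile proportional to $1/N_t$ on $t<\lceil T^{1/d}\rceil$ gives $\Phi_T(a)\le s+O(T^{1+1/d}\ln T)$. Apply Theorem \ref{th:uniform} with this $s$ and with $\delta=T^{\frac1{1+d}-\frac12}$. Since $m\asymp T^{2/(1+d)}$, the errors in the second argument of $R$ are $O(T^{\frac12+\frac1{1+d}}\ln^2T)$, while $\delta s=O(T^{\frac32+\frac1{1+d}})$. The claim follows.
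\end{proof}

\section*{Appendix}

Here we prove Lemma \ref{lem:blocks}. Part (i) is a standard martingale estimate; compare \cite{LW}. Part (ii) uses fractional moments as in \cite{CV}, and a decomposition of paths in the spirit of Alexander's skeletons \cite{Ale,AZ}.

\begin{proof}[Proof of Lemma \ref{lem:blocks}(i)]
Let $M_u=\max_{x\in L_u}|V(u,x)|$ for $u<t$. Setting the $u$th layer to zero changes $X$ by at most $M_u$. If the layers are revealed one at a time, the martingale differences of $X$ therefore satisfy $|D_u|\le M_u+Q(M_u)$.

We have $Q(e^{\bar\eta M_u})\le Cn^d$. By Jensen's inequality, $Q(e^{(M_u+Q(M_u))/b})\le4$ with $b=C\ln(2n)$. The variable $M_u$ is independent of the earlier layers. Expanding the exponential shows that, for $|\theta|\le1/b$, the conditional expectation of $e^{\theta D_u}$ given those layers is at most $1+4b^2\theta^2$. Hence $Q(e^{\theta(X-Q(X))})\le e^{8nb^2\theta^2}$, and this is at most $2$ when $|\theta|\le1/(4b\sqrt n)$.
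\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:blocks}(ii)]
Write $\bar Z(t,y)=e^{-\lambda t}Z(t,y)$. Note that $\theta_n\le1$ and $\theta_n\varrho(n)=\ln(2n)/C_0$. By part (i),
\begin{equation}\label{eq:frac}
Q\big(\bar Z(t,y)^{\theta_n}\big)\le2e^{-\theta_ng(t,y)}\le2,\qquad t\le2n,\ y\in L_t.
\end{equation}

\emph{Step 1: returning to the origin.} Decompose $Z(kn)$ according to the positions at times $n,2n,\dots,kn$. Jensen's inequality, the subadditivity of $x\mapsto x^{\theta_n}$ and independence give
$$e^{\theta_n(Q(\ln Z(kn))-\lambda kn)}\le\Big(\sum_{y\in L_n}Q\big(\bar Z(n,y)^{\theta_n}\big)\Big)^k.$$
Letting $k\to\infty$ shows that the sum is at least $1$. By \eqref{eq:frac}, some $y$ has $g(n,y)\le\theta_n^{-1}\ln(2N_n)$. Therefore
\begin{equation}\label{eq:return}
g(2n,0)\le g(n,y)+g(n,-y)\le C\varrho(n).
\end{equation}

\emph{Step 2: the widths.} Fix $D$ such that $2S_{n+1}\le(2n)^D$ for all $n\ge1$. Fix $K\ge C_0(D+2)$ such that $g(1,e)\le K\varrho(1)$. Define
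$$w_n=\max\{|y|_\infty:\ 1\le t\le n,\ y\in L_t,\ g(t,y)\le K\varrho(n)\},$$
so that $1\le w_n\le n$. By symmetry the maximum is attained at some $(t,y)$ with $y_1=w_n$. Concatenate the displacements $(t,y)$, $(t,(y_1,-y_2,\dots,-y_d))$ and $(2(n-t),0)$. With \eqref{eq:return} and symmetry, this gives a constant $C_3$ such that for all $e$,
\begin{equation}\label{eq:move}
g(2n,2w_ne)\le C_3\varrho(n).
\end{equation}

\emph{Step 3: paths that travel far.} For integers $t\le2n$ and $k\ge2$, let
$$U_{t,k}=e^{-\lambda t}E_0\Big[e^{H_\gamma(t)};\ \max_{u\le t}|\gamma(u)|_\infty\ge2kw_n\Big].$$
We claim that
\begin{equation}\label{eq:far}
Q\big(U_{t,k}^{\theta_n}\big)\le(2n)^{2D+5-k}.
\end{equation}
Cut each path into successive pieces. A piece ends as soon as its displacement has $\ell^\infty$-norm $w_n+1$, or it has lasted $n$ steps, or time $t$ is reached. Call it \emph{wide} in the first case. Since $t\le2n$, at most two pieces are not wide. Each piece stays within distance $w_n+1\le2w_n$ of its starting point, so a path contributing to $U_{t,k}$ has $r\ge k$ pieces.

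The paths whose pieces have prescribed durations and displacements $(t_i,y_i)$ contribute at most a product of independent variables distributed as $\bar Z(t_i,y_i)$. By \eqref{eq:frac}, the sum of $Q(\bar Z(t_i,y_i)^{\theta_n})$ over all possibilities for one piece is at most $(2n)^D$. A wide piece has $g(t_i,y_i)>K\varrho(n)$, by the definition of $w_n$. So the sum over wide possibilities is at most $(2n)^{D-K/C_0}\le(2n)^{-2}$. Hence
$$Q\big(U_{t,k}^{\theta_n}\big)\le\sum_{r\ge k}\binom r2(2n)^{2D}(2n)^{-2(r-2)}\le(2n)^{2D+4}\sum_{r\ge k}(2n)^{-r},$$
which gives \eqref{eq:far}.

\emph{Step 4: growth of the widths.} Let $t\le2n$ and $y\in L_t$ with $|y|_\infty\ge2kw_n$. Then $\bar Z(t,y)\le U_{t,k}$. By \eqref{eq:far} and Jensen's inequality,
$$g(t,y)\ge C_0(k-2D-5)\varrho(n).$$
Since $\varrho(2n)\le6\varrho(n)$, the right side exceeds $K\varrho(2n)$ when $k$ is a large constant. Thus $w_{2n}\le2kw_n$.

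\emph{Step 5: confinement.} Let $e^{-W}$ be the part of $\bar Z(2n,2w_ne)$ that comes from paths with $\max_{u\le2n}|\gamma(u)|_\infty\le2kw_n$. By \eqref{eq:move}, Jensen's inequality and \eqref{eq:far},
$$(2n)^{-C_3/C_0}\le Q\big(\bar Z(2n,2w_ne)^{\theta_n}\big)\le Q(e^{-\theta_nW})+(2n)^{2D+5-k}.$$
For a large constant $k$ we get $Q(e^{-\theta_nW})\ge\frac12(2n)^{-C_3/C_0}$. In particular, the set of paths defining $W$ is not empty. Part (i) gives $Q(e^{\theta_nW})Q(e^{-\theta_nW})\le4$, so $Q(e^{\theta_nW})\le8(2n)^{C_3/C_0}$. By Jensen's inequality, $Q(e^{W/(C\varrho(n))})\le2$ for every sufficiently large constant $C$.

Finally, put $b_j=2w_{2^{j-1}}$ for $j\ge1$, so that $b_1=2$. Widening the tube only decreases $W$, so Steps 4 and 5 give the claim for $j\ge1$ once $C_1$ is large. For $j=0$ we have $W^{0,e}=\lambda+\ln(2d)-V(0,0)$, and the claim follows from (AS2).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:blocks}(iii)]
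Let $\delta>0$, and choose $t$ with $Q(\ln Z(t))>(\lambda-\delta)t$. Let $V^K=\max(-K,\min(V,K))$, and write $Z^K$ for its partition functions. By dominated convergence, we can fix $K>0$ such that $Q(\ln Z^K(t))>(\lambda-\delta)t$ and $Q((Y-K)_+)<\delta$. The free energy of $V^K$ then exceeds $\lambda-\delta$. Applying \eqref{eq:return} to the centered version of $V^K$ gives
$$Q(\ln Z^K(2n,0))\ge2n(\lambda-2\delta)\quad\text{for all large }n.$$

For a site $z$ with time coordinate less than $2n$, let $\mu(z)$ be the fraction of $Z^K(2n,0)$ contributed by paths through $z$. Then $\sum_z\mu(z)=2n$. By convexity,
$$\ln Z(2n,0)\ge\ln Z^K(2n,0)-\sum_z\mu(z)\,(-V(z)-K)_+.$$
When the rest of the field is fixed, $\mu(z)$ is non-decreasing in $V(z)$, while $(-V(z)-K)_+$ is non-increasing. The two factors are therefore negatively correlated, and the expectation of the sum is at most $2n\delta$. Hence $g(2n,0)\le6n\delta$ for all large $n$.
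\end{proof}

\begin{thebibliography}{CGM09}

\bibitem[Ale97]{Ale} K.~S. Alexander, \emph{Approximation of subadditive functions and convergence rates in limiting-shape results}, Ann. Probab. \textbf{25} (1997), 30--55.

\bibitem[AZ13]{AZ} K.~S. Alexander and N.~Zygouras, \emph{Subgaussian concentration and rates of convergence in directed polymers}, Electron. J. Probab. \textbf{18} (2013); arXiv:1204.1819.

\bibitem[BA07]{BA} I.~Ben-Ari, \emph{Large deviations for partition functions of directed polymers and some other models in an IID field}, arXiv:0704.3758. Statements and numbering refer to this version. Published version: Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{45} (2009), 770--792.

\bibitem[BGS21]{BGS} R.~Basu, S.~Ganguly, and A.~Sly, \emph{Upper tail large deviations in first passage percolation}, Comm. Pure Appl. Math. \textbf{74} (2021); arXiv:1712.01255.

\bibitem[BGT87]{BGT} N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels, \emph{Regular variation}, Cambridge University Press, 1987.

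\bibitem[CGM09]{CGM} M.~Cranston, D.~Gauthier, and T.~S. Mountford, \emph{On large deviation regimes for random media models}, Ann. Appl. Probab. \textbf{19} (2009), 826--862.

\bibitem[CN23]{CN} C.~Cosco and S.~Nakajima, \emph{A variational formula for large deviations in first-passage percolation under tail estimates}, Ann. Appl. Probab. \textbf{33} (2023); arXiv:2101.08113.

\bibitem[CNS21]{CNS} C.~Cosco, S.~Nakajima, and F.~Schweiger, \emph{Asymptotics of the $p$-capacity in the critical regime}, arXiv:2112.03661.

\bibitem[CV06]{CV} F.~Comets and V.~Vargas, \emph{Majorizing multiplicative cascades for directed polymers in random media}, ALEA \textbf{2} (2006), 267--277.

\bibitem[CZ03]{CZ} Y.~Chow and Y.~Zhang, \emph{Large deviations in first-passage percolation}, Ann. Appl. Probab. \textbf{13} (2003), 1601--1614.

\bibitem[Fin92]{Fin} H.~Finner, \emph{A generalization of H\"older's inequality and some probability inequalities}, Ann. Probab. \textbf{20} (1992), 1893--1901.

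\bibitem[GH20]{GH} S.~Ganguly and M.~Hegde, \emph{Optimal tail exponents in general last passage percolation via bootstrapping \& geodesic geometry}, arXiv:2007.03594.

\bibitem[Har74]{Har} L.~H. Harper, \emph{The morphology of partially ordered sets}, J. Combin. Theory Ser. A \textbf{17} (1974), 44--58.

\bibitem[HK73]{HK} W.~N. Hsieh and D.~J. Kleitman, \emph{Normalized matching in direct products of partial orders}, Stud. Appl. Math. \textbf{52} (1973), 285--289.

\bibitem[LN25]{LN} W.-K. Lam and S.~Nakajima, \emph{Moderate deviations in first-passage percolation for bounded weights}, arXiv:2502.12797.

\bibitem[LW09]{LW} Q.~Liu and F.~Watbled, \emph{Exponential inequalities for martingales and asymptotic properties of the free energy of directed polymers in a random environment}, Stochastic Process. Appl. \textbf{119} (2009); arXiv:0812.1719.

\bibitem[Ver24]{Ver} J.~Verges, \emph{Large deviation principle at speed $n^d$ for the random metric in first-passage percolation}, arXiv:2404.09589.

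\end{thebibliography}
\end{document}
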